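\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hilb}{\mathcal H}
\newcommand{\clA}{\mathcal A}
\newcommand{\clB}{\mathcal B}
\newcommand{\clD}{\mathcal D}
\newcommand{\clK}{\mathcal K}
\newcommand{\mbR}{\mathbb R}
\newcommand{\mbC}{\mathbb C}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\TRI}{\operatorname{TRI}}
\newcommand{\ec}{\operatorname{ec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\bigl\Vert #1\bigr\Vert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

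\title{Resonance index and pairs of symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral flow, resonance index, index of a pair of projections}
\subjclass[2020]{Primary 47A55; Secondary 47A53, 58J30}

\begin{abstract}
N.\,Azamov proved that outside the essential spectrum the total resonance
index is the spectral flow. We give a short elementary proof, in which the
two ends of a path are deformed to their signs. For a segment joining two
symmetries the resonance index is read off from a scalar linear equation.

The following are obtained for arbitrary relatively compact perturbations.

1. The total resonance index is the index of the pair of spectral projections
of the end-points, and hence the total Fredholm index.

2. At a crossing of any multiplicity and order, the resonance index is the
intersection number.

3. The Robbin--Salamon axioms hold for the total resonance index.
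\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
Let $H_s=H_0+sV$ be a line of self-adjoint operators and let $\lambda$ be a
real number outside their essential spectrum. Spectral flow \cite{APS} is the
net number of eigenvalues which pass $\lambda$ upwards as $s$ runs over
$[0,1]$. It can be made precise as an intersection number, by the axioms of
Robbin and Salamon \cite{RS}, or, following Phillips \cite{Ph}, as a sum of
Fredholm indices.

Azamov \cite{Az1} introduced a count which takes place in the complex
$s$-plane. Suppose that $\lambda$ is an eigenvalue of $H_r$, $r\in\mbR$. For
small $y>0$, the nearby values of $s$ for which $\lambda+iy$ is an eigenvalue
of $H_s$ are not real. The number of them above the real axis minus the number
below it is the resonance index at $r$. The main theorem of \cite{Az2} is
\begin{equation}\label{F: main}
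  \sum_{r\in[0,1]}\ind_{res}(\lambda;H_r,V)
  =\text{spectral flow through }\lambda,
\end{equation}
with spectral flow understood in each of the three senses above.

In \cite[\S5]{Az2} the intersection number is reached by matching analytic
eigenvalue branches with cycles of resonance points and with Jordan blocks of
$(H_s-\lambda)^{-1}V$. In \cite[\S7]{Az2} the Fredholm index is reached, for
operators with compact resolvent and bounded perturbations, by making all
crossings simple and replacing $V$ by a resonance matrix. The short contour
argument of \cite[\S8]{Az2} needs a trace class perturbation. Azamov and
Daniels later identified the left side of \eqref{F: main} with a winding
number of the scattering matrix \cite{AD1}, and extended the analysis of
eigenvalue branches to complex $\lambda$ \cite{AD2}; for \eqref{F: main}
itself both papers refer to \cite{Az2}. A further route combines the
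signature formula of \cite[\S9]{Az1} with the theory of Krein signatures of
operator pencils, see \cite{KM}, which again rests on analytic branches and
Jordan chains.

The proof given here never analyses a general crossing. The left side of
\eqref{F: main} is a locally constant function of the two ends of the segment,
as long as $\lambda$ stays out of their spectra. So, for bounded operators
and $\lambda=0$, we may replace $H_0$ and $H_1$ by $\sgn H_0$ and $\sgn H_1$.
This gathers all crossings at $s=1/2$, where the crossing part of the path is
a direct sum of the scalar functions $\pm(2s-1)$. Unbounded operators are
reduced to bounded ones by a spectral cut-off. Eigenvalue branches, Puiseux
series, Jordan bases, transversality and traces play no part in the argument.

The ingredients have the following origins. Stability of the total resonance
index, and the cancellation of conjugate points which explains it, are due to
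Azamov \cite[\S6.3]{Az2}. Passing to signs, and the segment between two
symmetries, are standard tools for ordinary spectral flow \cite{Ph,CP,DSW}.
Continuity of spectral projections under relatively bounded perturbations
goes back to Heinz \cite{He}. Lesch \cite[\S\S2,\,3]{Le} proves it in the
present setting and expresses ordinary spectral flow by the index of a pair of
projections. What is new here is the use of the deformation to signs to
compute the resonance index. Everything we need from these sources is proved
below. The results of \cite{Az2} on root spaces and on tangency to the
resonance set are not needed for \eqref{F: main}, and we do not treat them.

\subsection{Basic assumption}

\begin{assump}\label{A: main}\rm \mbox{ }
\begin{enumerate}
\item $H_0$ is a self-adjoint operator in a complex Hilbert space $\hilb$.
Its domain $\clD$ carries the graph norm.
\item $\clA_0$ consists of all symmetric operators on $\clD$ which are
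compact as maps $\clD\to\hilb$, and $\clA=H_0+\clA_0$.
\item $\lambda$ is a real number outside the essential spectrum of $H_0$.
\end{enumerate}
\end{assump}

By the theorems of Kato--Rellich and Weyl, the operators in $\clA$ are
self-adjoint on $\clD$ and share one essential spectrum $\sigma_{ess}$. Every
affine space allowed by \cite[Assumption 1.1]{Az2} lies in such an $\clA$.
An operator is \emph{resonant} if $\lambda$ belongs to its spectrum.

A pair $(H_0,H_1)$ of non-resonant self-adjoint operators with domain $\clD$
is \emph{admissible} if $V=H_1-H_0\in\clA_0$. Operators and pairs are given
the norm topology of $\clB(\clD,\hilb)$. Note that $\clA_0$ and this topology
depend only on $\clD$, since all the graph norms are equivalent. In a
deformation of admissible pairs both members may move, and they need not stay
in one affine space $\clA$.

\subsection{Preliminaries}
Let $V\in\clA_0$, let $H_0$ be non-resonant, and put $H_s=H_0+sV$ and
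$R_z(H)=(H-z)^{-1}$. For $z$ in the resolvent set of $H_0$ the operator
$T_z=VR_z(H_0)$ is compact, and
$$
  H_s-z=(1+sT_z)(H_0-z).
$$
A number $s\in\mbC$ is a \emph{resonance point} of $z$ if $1+sT_z$ is not
invertible, that is, if $z$ is an eigenvalue of $H_s$. Its multiplicity
$m_z(s)$ is the algebraic multiplicity of the eigenvalue $-1/s$ of $T_z$.
Resonance points have no finite accumulation point, and they are always
counted with multiplicity. If $a$ is not a resonance point, then
$VR_z(H_a)=T_z(1+aT_z)^{-1}$ has the eigenvalue $(a-s)^{-1}$ with the same
root space. Thus any non-resonant operator of the line can serve as the base
point.

We use three properties of resonance points.

\begin{enumerate}
\item[(R1)] \emph{A non-real $z$ has no real resonance points.} Indeed, $H_s$
is self-adjoint for real $s$.

\item[(R2)] $m_z(s)=m_{\bar z}(\bar s)$. Indeed,
$R_z(H_0)T_z=T_{\bar z}^*R_z(H_0)$. So the injective operator $R_z(H_0)$ maps
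the root space of $T_z$ at $-1/s$ into that of $T_{\bar z}^*$, whose dimension
is $m_{\bar z}(\bar s)$. This gives one inequality, and the other follows by
symmetry.

\item[(R3)] \emph{If the boundary of a bounded open set contains no resonance
points, then this property and the number of resonance points in the set
persist under small norm perturbations of the compact operator $T_z$.} This is
the continuity of a finite system of eigenvalues \cite[\S IV.3.5]{Ka}.
\end{enumerate}

The proof of (R2) also shows that $T_z$ has the same non-zero eigenvalues and
multiplicities as $T_{\bar z}^*$, the closure of $R_z(H_0)V$. Hence our
definitions agree with those of \cite{Az2}.

Let $r$ be a real resonance point of $\lambda$. Take a disc centred at $r$
whose closure contains no other resonance point of $\lambda$. By (R1) and
(R3), the numbers $N_\pm$ of resonance points of $\lambda+iy$ in its upper and
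lower halves are the same for all small $y>0$. The \emph{resonance index}, and
the \emph{total resonance index} of an admissible pair, are
$$
  \ind_{res}(\lambda;H_r,V)=N_+-N_-,\qquad
  \TRI_\lambda(H_0,H_1)=\sum_{r\in[0,1]}\ind_{res}(\lambda;H_r,V),
$$
the sum being over the resonance points of $\lambda$. The resonance index is
unchanged if $V$ is multiplied by a positive number. Both indices are additive
under orthogonal direct sums.

For orthogonal projections $P,Q$ with compact difference, the \emph{essential
co-dimension} is the Fredholm index of $PQ\colon\im Q\to\im P$:
\begin{equation}\label{F: ec}
  \ec(P,Q)=\dim(\ker P\cap\im Q)-\dim(\im P\cap\ker Q),
\end{equation}
see \cite{ASS}. The two spaces are the eigenspaces of $Q-P$ for $\pm1$, so
$\ec(P,Q)=0$ if $\|P-Q\|<1$. If $P'$ is a third projection with $P'-Q$ compact,
then $PQP'-PP'$ is compact, and additivity of the Fredholm index gives
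\begin{equation}\label{F: additivity}
  \ec(P,P')=\ec(P,Q)+\ec(Q,P').
\end{equation}
We write $E_\lambda(H)$ for the spectral projection of $H$ for
$[\lambda,\infty)$.

\subsection{Description of results}

\subsubsection{Section \ref{S: stability}}
We show that $\TRI_\lambda$ is locally constant on admissible pairs.

\subsubsection{Section \ref{S: projections}}
We deduce the following formula.

\begin{thm}\label{T: main}
For every admissible pair $(H_0,H_1)$ the operator
$E_\lambda(H_1)-E_\lambda(H_0)$ is compact, and
$$
  \TRI_\lambda(H_0,H_1)=\ec\bigl(E_\lambda(H_0),E_\lambda(H_1)\bigr).
$$
\end{thm}

\subsubsection{Section \ref{S: flow}}
The three forms of \eqref{F: main} follow from Theorem \ref{T: main} and
\eqref{F: additivity}. They concern the intersection number
(Theorem \ref{T: intersection}), the Robbin--Salamon axioms
(Theorem \ref{T: RS}) and the total Fredholm index (Theorem \ref{T: TFI}).
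Only Assumption \ref{A: main} is required. In particular, we do not assume
that $V_1R_z(H_0)V_2$ is compact for $V_1,V_2\in\clA_0$, as is done in
\cite[\S6]{Az2}, nor that $H_0$ has compact resolvent and $V$ is bounded, as
in \cite[\S7.2]{Az2}.

\section{On stability of total resonance index}\label{S: stability}

\begin{prop}\label{P: stability}
The function $\TRI_\lambda$ is locally constant on the set of admissible pairs
with domain $\clD$.
\end{prop}

\begin{proof}
Fix an admissible pair. The resonance points of $\lambda$ are discrete and do
not include $0$ or $1$. So for small $\eta>0$ none of them lies on the
boundary of the rectangle
$$
  \Omega=\{s\in\mbC\colon 0<\Re s<1,\ |\Im s|<\eta\}.
$$
The operator $T_z$ depends continuously on $(z,H_0,H_1)$. Hence there are
$y_0>0$ and a neighbourhood $U$ of the pair such that, for all pairs in $U$
and all $y\in[0,y_0]$, no resonance point of $\lambda+iy$ lies on
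$\partial\Omega$.

For a pair in $U$ and $0<y\le y_0$, let $n(y)$ be the number of resonance
points of $\lambda+iy$ in the upper half of $\Omega$ minus the number in the
lower half. By (R1) there are no resonance points on the boundary of either
half. By (R3), therefore, $n(y)$ does not depend on $y$, and $n(y_0)$ is a
locally constant function on $U$.

It remains to see that $n(y)$ is the total resonance index of the pair, and we
may take $y$ as small as we like. Surround the resonance points of $\lambda$
in $\Omega$ by small disjoint discs. For small $y$, by (R3), these discs
contain all resonance points of $\lambda+iy$ in $\Omega$, and the number in
each disc is the multiplicity of its centre. The discs with non-real centres
cancel in conjugate pairs, by (R2). A disc with a real centre $r$ contributes
$\ind_{res}(\lambda;H_r,V)$.
\end{proof}

\section{Resonance index and index of a pair of projections}
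\label{S: projections}

In this section we prove Theorem \ref{T: main}. Subtracting $\lambda$ from
both operators, we assume that $\lambda=0$ and drop the subscript $\lambda$.
For non-resonant $H$ we then have $\sgn H=2E(H)-1$.

\subsection{Pairs of symmetries}

\begin{lemma}\label{L: symmetries}
Let $P_0,P_1$ be orthogonal projections with compact difference, and let
$S_j=2P_j-1$, $j=0,1$. Then $\TRI(S_0,S_1)=\ec(P_0,P_1)$.
\end{lemma}

\begin{proof}
Put $S_s=(1-s)S_0+sS_1$. The finite-dimensional spaces
$$
  \clK_+=\ker P_0\cap\im P_1,\qquad \clK_-=\im P_0\cap\ker P_1
$$
reduce $S_0$ and $S_1$, and on $\clK_\pm$ the operator $S_s$ is the scalar
$\pm(2s-1)$. There the only resonance point of $iy$ is $s=(1\pm iy)/2$, of
multiplicity $\dim\clK_\pm$. So these two spaces together contribute
$\dim\clK_+-\dim\clK_-=\ec(P_0,P_1)$.

Their orthogonal complement contributes nothing, because it has no resonance
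points of $0$ in $[0,1]$. To see this, let $S_su=0$ with $u\ne0$ and
$s\in[0,1]$. Taking norms in $(1-s)S_0u=-sS_1u$ gives $s=1/2$, so that
$u=P_0u+P_1u$. Then $P_1u=(1-P_0)u\in\clK_+$ and $P_0u=(1-P_1)u\in\clK_-$.
Hence $u\in\clK_+\oplus\clK_-$.
\end{proof}

\subsection{Bounded operators}

\begin{prop}\label{P: bounded}
Theorem \ref{T: main} holds if $H_0$ and $H_1$ are bounded.
\end{prop}

\begin{proof}
Let $S_j=\sgn H_j$. The operator $p(H_1)-p(H_0)$ is compact for every
polynomial $p$, and $\sgn$ is a uniform limit of polynomials on the union of
the two spectra. So $S_1-S_0$ is compact. For $t\in[0,1]$ the operators
$$
  (1-t)H_0+tS_0\qquad\text{and}\qquad(1-t)H_1+tS_1
$$
have compact difference. They are invertible, since
$|(1-t)x+t\sgn x|\ge\min(|x|,1)$ for real $x\ne0$. Thus they form a continuous
path of admissible pairs. By Proposition \ref{P: stability} and
Lemma \ref{L: symmetries},
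\[
  \TRI(H_0,H_1)=\TRI(S_0,S_1)=\ec\bigl(E(H_0),E(H_1)\bigr).\qedhere
\]
\end{proof}

\subsection{Unbounded operators}

To pass to a limit we need continuity of $H\mapsto\sgn H$. This is known
\cite{He,Le}; we include a proof.

\begin{lemma}\label{L: sign}
If $A$ and $B$ are self-adjoint operators with domain $\clD$ and with bounded
inverses, then
$$
  \norm{\sgn B-\sgn A}\le\norm{(B-A)A^{-1}}\,\norm{AB^{-1}}^{1/2}.
$$
\end{lemma}

\begin{proof}
For symmetric $W\in\clB(\clD,\hilb)$ and $u,v\in\clD$ we have Heinz's
inequality
\begin{equation}\label{F: Heinz}
  |\scal{u}{Wv}|\le\norm{WA^{-1}}\,\norm{|A|^{1/2}u}\,\norm{|A|^{1/2}v}.
\end{equation}
Indeed, by density it suffices to take $u,v\in\im F$, where $F$ is the
spectral projection of $A$ for a bounded interval. On $\im F$ the bounded
self-adjoint operator $|A|^{-1/2}FW|A|^{-1/2}$ is similar to $FW|A|^{-1}$.
So its norm, which equals its spectral radius, is at most $\|WA^{-1}\|$.

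Taking $B$ and $|A|$ in place of $A$ and $W$ in \eqref{F: Heinz} gives
$\norm{|A|^{1/2}u}^2\le\norm{AB^{-1}}\,\norm{|B|^{1/2}u}^2$. Therefore, with
$c$ denoting the bound claimed in the lemma,
\begin{equation}\label{F: mixed}
  |\scal{u}{(B-A)v}|\le c\,\norm{|B|^{1/2}u}\,\norm{|A|^{1/2}v}.
\end{equation}
By the spectral theorem, for $g\in\hilb$,
$$
  (\sgn A)g=\lim_{Y\to\infty}\frac1\pi\int_{-Y}^{Y}R_{iy}(A)g\,dy,\qquad
  \int_\mbR\norm{|A|^{1/2}R_{iy}(A)g}^2dy=\pi\|g\|^2,
$$
and likewise for $B$. The second resolvent identity, \eqref{F: mixed} and the
Cauchy--Schwarz inequality now give
\[
  |\scal{f}{(\sgn B-\sgn A)g}|
  \le\frac1\pi\int_\mbR\bigl|\scal{R_{-iy}(B)f}{(B-A)R_{iy}(A)g}\bigr|\,dy
  \le c\,\|f\|\,\|g\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: main}]
Let $F_n$ be the spectral projection of $H_0$ for $[-n,n]$, and let
$K_n=H_0+F_nVF_n$. Since $T_0=VH_0^{-1}$ is compact and $F_n\to1$ strongly,
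$$
  (H_1-K_n)H_0^{-1}=T_0-F_nT_0F_n\to0
$$
in norm. So $K_n\to H_1$ in $\clB(\clD,\hilb)$, and the pair $(H_0,K_n)$ is
admissible for large $n$. The projection $F_n$ reduces $H_0$ and $K_n$. These
operators are bounded on $\im F_n$ and coincide on its orthogonal complement.
By Proposition \ref{P: bounded}, $E(K_n)-E(H_0)$ is compact and
$$
  \TRI(H_0,K_n)=\ec\bigl(E(H_0),E(K_n)\bigr).
$$
For large $n$ the left side is $\TRI(H_0,H_1)$, by
Proposition \ref{P: stability}. By Lemma \ref{L: sign} with $A=H_1$ and
$B=K_n$, we have $E(K_n)\to E(H_1)$ in norm. Hence $E(H_1)-E(H_0)$ is compact,
and $\ec(E(K_n),E(H_1))=0$ for large $n$. By \eqref{F: additivity}, the right
side is then $\ec(E(H_0),E(H_1))$.
\end{proof}

\section{Resonance index and spectral flow}\label{S: flow}

Throughout this section Assumption \ref{A: main} is in force.

\subsection{Resonance index and intersection number}
Let $H_s$ be a line in $\clA$ with direction $V$. Suppose that it contains a
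non-resonant operator (in the language of \cite{Az2}, that $V$ is regular),
and let $r$ be a real resonance point of $\lambda$. Choose $\mu>\lambda$ so
that $\lambda$ is the only point of the spectrum of $H_r$ in $[\lambda,\mu]$.
Then choose $a<r<b$ so close to $r$ that, for $s\in[a,b]$, the number $\mu$ is
not in the spectrum of $H_s$, and $H_s$ is resonant only at $s=r$. Let
$$
  k(s)=\rank\bigl(E_\lambda(H_s)-E_\mu(H_s)\bigr)
$$
be the number of eigenvalues of $H_s$ in $[\lambda,\mu)$. No eigenvalue passes
$\mu$, so $k(b)-k(a)$ is the net number of eigenvalues which pass $\lambda$
upwards at $s=r$. This is the \emph{intersection number} at $r$.

\begin{thm}\label{T: intersection}
We have $\ind_{res}(\lambda;H_r,V)=k(b)-k(a)$. Consequently, the total
resonance index of a segment is the sum of its intersection numbers.
\end{thm}

\begin{proof}
Apply Theorem \ref{T: main} to the pair $(H_a,H_b)$ at the levels $\lambda$
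and $\mu$. The segment has the single resonance point $r$ at the first level
and none at the second, so
$$
  \ec\bigl(E_\lambda(H_a),E_\lambda(H_b)\bigr)=\ind_{res}(\lambda;H_r,V),
  \qquad \ec\bigl(E_\mu(H_a),E_\mu(H_b)\bigr)=0.
$$
By \eqref{F: ec}, $\ec(E_\mu(H_s),E_\lambda(H_s))=k(s)$. Now
\eqref{F: additivity} shows that the first of the two displayed numbers equals
$-k(a)+0+k(b)$.
\end{proof}

\begin{rems}
In \cite[\S5.9]{Az2} the intersection number is written in terms of the
analytic eigenvalue branches
$\lambda_\nu(s)=\lambda+\varepsilon_\nu(s-r)^{d_\nu}+\dots$,
$\varepsilon_\nu\ne0$, as the sum of $\sgn\varepsilon_\nu$ over those $\nu$
for which $d_\nu$ is odd. This is the same number. A branch with even $d_\nu$
lies on the same side of $\lambda$ at $a$ and at $b$, while a branch with odd
$d_\nu$ contributes $\sgn\varepsilon_\nu$ to $k(b)-k(a)$.
\end{rems}

\subsection{Robbin--Salamon axioms}
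Let $f\colon[a,b]\to\clA$ be a continuous path with non-resonant ends. As in
\cite[\S6.4]{Az2}, its total resonance index $\TRI_\lambda(f)$ is defined by
approximating $f$ by a polygonal path with the same ends and with non-resonant
vertices, and adding the total resonance indices of the sides. Such
approximations exist, because a segment issuing from $f(a)$ contains only
finitely many resonant operators. By Theorem \ref{T: main} and
\eqref{F: additivity}, every such polygonal path gives the same value,
\begin{equation}\label{F: path}
  \TRI_\lambda(f)=\ec\bigl(E_\lambda(f(a)),E_\lambda(f(b))\bigr)
  =\TRI_\lambda(f(a),f(b)).
\end{equation}

\begin{thm}\label{T: RS}
The function $f\mapsto\TRI_\lambda(f)$ has the following properties.
\begin{enumerate}
\item[(i)] \emph{Homotopy.} It is invariant under homotopies whose end-points
stay non-resonant.
\item[(ii)] \emph{Constancy.} It vanishes on constant paths.
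\item[(iii)] \emph{Catenation.} It is additive under concatenation of paths.
\item[(iv)] \emph{Direct sum.} It is additive under direct sums of paths.
\item[(v)] \emph{Normalisation.} It equals $1$ for the path $f(t)=t$,
$t\in[a,b]$, in $\hilb=\mbC$, where $a<\lambda<b$.
\end{enumerate}
\end{thm}

\begin{proof}
We use \eqref{F: path}. Property (i) is evident when the ends are fixed, and
follows from Proposition \ref{P: stability} when they move. Property (iii) is
\eqref{F: additivity}. Properties (ii), (iv) and (v) are immediate from
\eqref{F: ec}.
\end{proof}

\subsection{Resonance index and Fredholm index}
For $f$ as above, the \emph{total Fredholm index} \cite{Ph},
\cite[\S7.2]{Az2} is
\begin{equation}\label{F: TFI}
  \sum_{j=1}^n\ec\bigl(E_\lambda(f(t_{j-1})),E_\lambda(f(t_j))\bigr),
\end{equation}
where $a=t_0<\dots<t_n=b$ is a sufficiently fine partition.

\begin{thm}\label{T: TFI}
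For every partition, the sum \eqref{F: TFI} is defined and equals
$\TRI_\lambda(f)$.
\end{thm}

\begin{proof}
Some of the operators $f(t_j)$ may be resonant. Choose $\mu>\lambda$ outside
all their spectra and such that $[\lambda,\mu]$ does not meet $\sigma_{ess}$.
The projections $E_\mu(f(t_j))$ have compact differences by
Theorem \ref{T: main}, and each differs from $E_\lambda(f(t_j))$ by an
operator of finite rank. So all terms of \eqref{F: TFI} are defined, and by
\eqref{F: additivity} the sum telescopes to \eqref{F: path}.
\end{proof}

\begin{thebibliography}{DSW}

\bibitem[APS]{APS} M.\,F.\,Atiyah, V.\,K.\,Patodi, I.\,M.\,Singer,
\emph{Spectral asymmetry and Riemannian geometry. III},
Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 71--99.

\bibitem[ASS]{ASS} J.\,Avron, R.\,Seiler, B.\,Simon,
\emph{The index of a pair of projections},
J. Funct. Anal. \textbf{120} (1994), 220--237.

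\bibitem[Az$_1$]{Az1} N.\,A.\,Azamov,
\emph{Spectral flow inside essential spectrum},
Dissertationes Math. \textbf{518} (2016); arXiv:1407.3551.

\bibitem[Az$_2$]{Az2} N.\,A.\,Azamov,
\emph{Spectral flow and resonance index},
Dissertationes Math. \textbf{528} (2017); arXiv:1604.07006.
Section numbers refer to the arXiv version.

\bibitem[AD$_1$]{AD1} N.\,A.\,Azamov, T.\,Daniels,
\emph{Resonance index and singular $\mu$-invariant},
Analysis (2020), doi:10.1515/anly-2019-0053; arXiv:1501.07673.

\bibitem[AD$_2$]{AD2} N.\,A.\,Azamov, T.\,Daniels,
\emph{Coupling resonances and spectral properties of the product of resolvent
and perturbation}, arXiv:2111.00225.

\bibitem[CP]{CP} A.\,L.\,Carey, J.\,Phillips,
\emph{Unbounded Fredholm modules and spectral flow},
Canad. J. Math. \textbf{50} (1998), 673--718.

\bibitem[DSW]{DSW} N.\,Doll, H.\,Schulz-Baldes, N.\,Waterstraat,
\emph{Spectral Flow: A Functional Analytic and Index-Theoretic Approach},
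De Gruyter Studies in Mathematics \textbf{94}, 2023.

\bibitem[He]{He} E.\,Heinz,
\emph{Beitr\"age zur St\"orungstheorie der Spektralzerlegung},
Math. Ann. \textbf{123} (1951), 415--438.

\bibitem[Ka]{Ka} T.\,Kato,
\emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[KM]{KM} R.\,Koll\'ar, P.\,D.\,Miller,
\emph{Graphical Krein signature theory and Evans--Krein functions},
SIAM Review \textbf{56} (2014), 73--123; arXiv:1209.3185.

\bibitem[Le]{Le} M.\,Lesch,
\emph{The uniqueness of the spectral flow on spaces of unbounded self-adjoint
Fredholm operators}, Contemp. Math. \textbf{366} (2005), 193--224;
arXiv:math/0401411.

\bibitem[Ph]{Ph} J.\,Phillips,
\emph{Spectral flow in type I and II factors --- a new approach},
Fields Inst. Commun. \textbf{17} (1997), 137--153.

\bibitem[RS]{RS} J.\,Robbin, D.\,Salamon,
\emph{The spectral flow and the Maslov index},
Bull. London Math. Soc. \textbf{27} (1995), 1--33.

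\end{thebibliography}

\end{document}
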